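\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem*{Maintheorem}{Main Theorem}
\newtheorem{maintheorem}{Theorem}

\newcommand{\kb}{\Bbbk}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\hhh}{\overline{\mathrm{HHH}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\un}[1]{\underline{#1}}
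\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lk}{lk}

\title{\textbf{The Last Five T-degrees in Triply-Graded Link Homology}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the reduced triply graded homology $\hhh$ of every positive braid, as an $R$-module, in its five highest $T$-degrees. The first three were computed by C.~Li. The fourth always vanishes. The fifth has no bound on its number of generators, and for a prime link it is described by the genus, the linking numbers and one coefficient of the HOMFLY polynomial. For a negative braid on $n$ strands with nonsplit closure we determine the lowest $n+3$ $T$-degrees, of which the $n$-th is the first that is nonzero.
\end{abstract}

\tableofcontents

\section{Introduction}

The triply graded homology of Khovanov and Rozansky \cite{KR08} is a link invariant whose Euler characteristic is the HOMFLY polynomial. Khovanov \cite{Kho07} recast it in terms of Soergel bimodules. In that form the reduced homology $\hhh$ of a braid is a module over a polynomial ring, and for links with several components this module carries more information than its graded dimension. This paper describes the module near the extreme homological degree when all crossings of the braid have the same sign.

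\subsection{Background}

Let $\kb$ be a field of characteristic zero and $R=\kb[\alpha_1,\dots,\alpha_{n-1}]$, where $\alpha_i=x_i-x_{i+1}$ has $Q$-degree $2$. The shift $(1)$ lowers $Q$-degrees by one. For a braid word $\beta$ on $n$ strands, $\hhh(\beta)$ is built in three steps.
\begin{itemize}
\item With $B_s=R\otimes_{R^s}R(1)$ in degree $0$, assign $B_s\to R(1)$ to a positive crossing and $R(-1)\to B_s$ to a negative one. The tensor product of these is the Rouquier complex $F_\beta$ \cite{Rou04}.
\item Apply Hochschild cohomology $\hh^k$ to each term of $F_\beta$.
\item Take the $i$-th cohomology. The result is the graded $R$-module $\hhh(\beta)^{A=k,T=i}$.
\end{itemize}
Full answers exist for special families, among them positive torus links \cite{EH19,HM19} and knots with few crossings \cite{NS24}. For an arbitrary positive word $\beta$, of length $|\beta|$, the closest earlier results are the following.
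\begin{itemize}
\item Li \cite{Li25} computed the $R$-modules in $T$-degrees $|\beta|$, $|\beta|-1$ and $|\beta|-2$, and in the three lowest $T$-degrees of the mirror image. The top two degrees also appear in recent work of Borodzik and Manikandan \cite{BM26}.
\item Ito \cite{Ito22} found the first few coefficients of the HOMFLY polynomial, extending results of Van Buskirk \cite{vB85} and Stoimenow \cite{Sto05} on its specializations.
\item Khovanov homology is known through homological degree two \cite{KMMS23,Che26}, and knot Floer homology in the next-to-top Alexander degree \cite{CH25}.
\item One extreme $A$-degree is given by the equivariant cohomology of a braid variety \cite{GL24,Tri21}. Results on cluster varieties, such as \cite{LS22,Hla26}, therefore control certain of its graded pieces.
\end{itemize}
Li's method uses explicit bases for the Hochschild cohomology of products of at most three $B_s$. Two more degrees would require products of five. Moreover, the three known degrees are the same, up to shift, for all prime positive braid links other than the Hopf link. For negative braids on at least four strands, the groups computed in \cite{Li25} are all zero.

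\subsection{Main Results}

\begin{Maintheorem}
The $R$-module $\hhh$ is determined explicitly, for all $A$ and $Q$, in the five highest $T$-degrees of every positive braid, and in the $n+3$ lowest $T$-degrees of every negative $n$-strand braid with nonsplit closure.
\end{Maintheorem}

By Lemma~\ref{kunneth}, the homology of a positive or negative braid is a tensor product. Each factor is either a two-strand module listed in Section~\ref{twostrand} or is covered by Theorems~\ref{posthm} and~\ref{negthm} below.

To state them, let $\beta$ be a positive word and $\beta^\vee$ its mirror image. Define $\cH^k_j$ and $\cN^k_i$ by
\begin{align*}
\hhh(\beta)^{A=k,\;T=|\beta|-j}&=\cH^k_j(\beta)\,(|\beta|),\\
\hhh(\beta^\vee)^{A=n-1-k,\;T=-|\beta|+n-1+i}&=\cN^k_i(\beta)\,(4n-4-|\beta|).
\end{align*}
These modules live in even $Q$-degrees. We call half the $Q$-degree the \emph{weight}, and $qM=M(-2)$ denotes $M$ with its weights raised by one.

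Suppose that $L=\widehat\beta$ is nonsplit, with $c$ components. Its fiber surface has first Betti number $m=|\beta|-n+1$ and genus $g=(m-c+1)/2$. Normalize the HOMFLY polynomial by $v^{-1}P_{+}-vP_{-}=zP_{0}$ and $P_{\mathrm{unknot}}=1$. For $m\ge2$ put
\[ r(L)=\bigl(\text{coefficient of }v^mz^{m-6}\text{ in }P_L\bigr)-\binom{m-2}{3}. \]

A \emph{cut} $\ell$ of $L$ is an unordered partition into two nonempty sublinks, and its \emph{size} is their linking number. Let $\cC_d(L)$ be the set of cuts of size $d$, and put $\nu=|\cC_2(L)|$. For each cut choose one side, and let $u_\ell\in\kb^n/\kb(1,\dots,1)$ be the indicator vector of its strands. Let $R_\ell=\kb[t_\ell]$ be the $R$-module on which a linear form $f$ acts as $f(u_\ell)t_\ell$. For a set $\cC$ of cuts and a subspace $Z\subseteq\kb^{\cC}$, define
\[ \cM[Z]=Z\oplus\bigoplus_{\ell\in\cC}t_\ell R_\ell\ \subseteq\ \bigoplus_{\ell\in\cC}R_\ell, \]
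the submodule of tuples whose constant term lies in $Z$. Finally, let
\[ Z_L=\Bigl\{b\in\kb^{\cC_2(L)}:\ \sum_\ell b_\ell u_\ell=0\Bigr\}. \]

\begin{maintheorem}\label{posthm}
Let $\beta$ be a positive braid whose closure $L$ is prime (in particular nonsplit and nontrivial) and is not the Hopf link. Put $r=r(L)$. The following hold as graded $R$-modules.
\begin{enumerate}[(a)]
\item $\cH^0_0=\kb$, $\ \cH^0_2\cong q^2\kb$, and $\cH^0_1=\cH^0_3=0$.
\item In $T$-degree $|\beta|-4$,
\[ \cH^0_4\cong\begin{cases} q^4\kb\ \oplus\ q^3\kb^{\,r-\nu}\ \oplus\ \bigoplus_{\ell\in\cC_2(L)}q^3R_\ell & \text{if } g\ge2,\\[1ex] q^3\cM[Z_L] & \text{if } g=1.\end{cases} \]
The case $g=0$ does not occur.
\item $\cH^1_0=0$, and $\cH^1_j\cong q^{-2}\cH^0_j$ for $1\le j\le4$. For $k\ge2$ and $j\le 4$ we have $\cH^k_j=0$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{negthm}
For $\beta$ as in Theorem~\ref{posthm},
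\[ \cN^0_0\cong\kb,\qquad \cN^0_2\cong q^{-2}\kb,\qquad \cN^0_3\cong\begin{cases}\bigoplus_{\ell\in\cC_2(L)}q^{-2}R_\ell&\text{if }g\ge2,\\[0.5ex] q^{-3}\cM[Z_L^\perp]&\text{if }g=1,\end{cases} \]
and $\cN^1_i\cong q^2\cN^0_i$ for $i=2,3$. All other $\cN^k_i$ with $i\le3$ vanish, including those with $i<0$.
\end{maintheorem}

The cases $j\le2$ of Theorem~\ref{posthm} are due to Li, and we reprove them along the way. For knots, Theorem~\ref{negthm} is a regrading of part of Theorem~\ref{posthm}. For links it depends on the module structure.

Our proof is an induction which removes a square $\sigma_i^2$ from the braid. This scheme goes back to \cite{vB85}. It is used for polynomials in \cite{Sto05,Ito22} and for other homology theories in \cite{CH25,Che26}; cuts of size one occur in \cite{Che26}. To determine the maps and the extensions in the resulting exact sequences, we construct a functional on $\cH^0_j$ from the Clifford algebra of the root system.

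\subsubsection{Applications}

For $L$ nonsplit, the reduced superpolynomial in the normalization of \cite{HM19,Li25} is
\[ \mathcal P_L=(ATQ^{-4})^{g+c-1}\sum_{k,j}A^kT^{-j}\dim_Q\cH^k_j(\beta). \]
Theorem~\ref{posthm} adds two orders to Li's criterion for braid positivity.

\begin{corollary}
Let $L$ be a prime positive braid link other than the Hopf link. Put $\epsilon=1$ if $g\ge2$ and $\epsilon=0$ if $g=1$. Then
\[ \frac{\mathcal P_L}{(ATQ^{-4})^{g+c-1}}=1+(Q^4+A)\left[T^{-2}+T^{-4}\Bigl(rQ^2+\epsilon Q^4+\frac{\nu Q^4}{1-Q^2}\Bigr)\right]+O(T^{-5}). \]
If $g\ge2$, then $r\ge\nu$.
\end{corollary}

The inequality strengthens the bound $r\ge0$, which follows from \cite[Theorem 1]{Ito22}. The next statement uses rational coefficients, with the convention that positive knots lie in nonnegative homological degrees.

\begin{corollary}
For a prime positive braid knot and $N\ge2$, reduced $\mathfrak{sl}_N$ homology has dimensions $1,0,1,1$ in homological degrees $0,1,2,3$. For $N\ge3$ it has dimension $r+\epsilon$ in degree $4$.
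\end{corollary}
\begin{proof}
Rasmussen \cite{Ras15} constructs a spectral sequence from $\hhh$ to reduced $\mathfrak{sl}_N$ homology. In our gradings $\cH^k_j$ lies in homological degree $j+k$. The $e$-th differential lowers $j+k$ by one, lowers $k$ by $e\ge 1$, and raises weight by $(N+1)e$. By Theorem~\ref{posthm}, the only differentials that can affect degrees at most $4$ are $\cH^1_2\to\cH^0_2$ and $\cH^1_4\to\cH^0_4$. The first would go from weight $0$ to weight $2$, so it vanishes for $N\ge2$. The second would go from weights $1,2$ to weights $3,4$, so it vanishes for $N\ge3$.
\end{proof}

The integer $r$ is unbounded on prime knots (Example~\ref{exr}), and the vanishing for $j=1,3$ does not continue to $j=5$ (Example~\ref{exodd}). We do not compute that degree.

\begin{question}
Is $\cH^\bullet_5$ of a prime positive braid link determined by classical invariants?
\end{question}

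\subsection{Outline}
\begin{itemize}
\item Section~\ref{prelim} reduces to prime braids, and sets up the skein sequences and the Clifford functional.
\item Section~\ref{lowsect} treats the top four $T$-degrees at $A=0$ and proves two bounds valid in every degree.
\item Section~\ref{genusone} computes the fifth degree in genus one. Section~\ref{general} does so in higher genus and completes the proofs of Theorems~\ref{posthm} and~\ref{negthm}.
\item Appendix~\ref{app} proves the exact sequence used to pass from $A=0$ to $A=1$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Notation}

\begin{itemize}
\item Words are positive unless we say otherwise. The letters $s,t$ denote both Artin generators and simple reflections. Subexpressions need not be contiguous. Two words are \emph{equivalent} if they are related by braid relations (including far commutation) and cyclic rotations.
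\item $V\subset R$ is the space of linear forms, with the invariant form satisfying $(\alpha_s,\alpha_s)=2$. The Demazure operator is $\partial_s f=(f-sf)/\alpha_s$.
\item $\B_s=R\otimes_{R^s}R$ is generated in weight $0$, and $\B_{\un w}=\B_{s_1}\otimes_R\dots\otimes_R\B_{s_j}$ for $\un w=s_1\cdots s_j$.
\item $G_s$ is the multiplication map $\mu:\B_s\to R$, placed in homological degrees $1$ and $0$. Let $G_\beta$ be the tensor product of the $G_s$ along $\beta$. Its $j$-th term is the sum of the $\B_{\un w}$ over the subexpressions of length $j$. Its differential is $\sum_i(-1)^{i-1}\mu_i$, where $\mu_i$ applies $\mu$ to the $i$-th factor of $\B_{\un w}$.
\item $C^k(\beta)$ is obtained by applying $\hh^k$ termwise to $G_\beta$. Thus $\cH^k_j(\beta)=H_j(C^k(\beta))$. We abbreviate $\cH^0_j$ to $\cH_j$.
\item If $\gamma$ is a subexpression of $\beta$, then $G_\gamma$ is a subcomplex of $G_\beta$. We denote the induced $R$-linear \emph{insertion maps} by $\iota:\cH^k_j(\gamma)\to\cH^k_j(\beta)$.
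\end{itemize}

We use the following standard facts \cite{Rou04,Kho07,Ras15}. On $G_s$, left multiplication by $f$ is homotopic to right multiplication by $sf$. So in homology the variables slide along the strands. Label the strands by their positions at the right end of the word. Let $\fh_L\subseteq\kb^n/\kb(1,\dots,1)$ consist of the vectors that are constant on each component of $L=\widehat\beta$. Then $R$ acts on $\cH^k_j(\beta)$ through $R_L=\kb[\fh_L]$. Equivalent words have isomorphic homology as $R_L$-modules. For rotations this comes from the natural isomorphism $\hh(M\otimes_RM')\cong\hh(M'\otimes_RM)$ for Soergel bimodules $M,M'$.

\subsection{Two Strands}\label{twostrand}

For $n=2$ we need four well-known computations; see \cite[\S2.5]{Li25}. All groups not listed are zero.
\[
\begin{array}{c|cccc}
\beta&\cH^0_0&\cH^1_0&\cH^0_2&\cH^1_2\\\hline
\emptyset&R&q^{-1}R&0&0\\
\sigma_1&\kb&0&0&0\\
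\sigma_1^2&\kb&0&q^2R&R\\
\sigma_1^3&\kb&0&q^2\kb&\kb
\end{array}
\]
On the negative side, $\sigma_1$ has only $\cN^0_0=\kb$. The word $\sigma_1^2$ has $\cN^0_0=\kb$, $\cN^0_1=q^{-1}R$ and $\cN^1_1=qR$.

\subsection{Closure Results}

Say that $s=\sigma_{i-1}$ and $t=\sigma_i$ \emph{interlace} in $\beta$ if $stst$ or $tsts$ is a subexpression. A \emph{block} is a maximal interval $I$ of generators in which all consecutive generators interlace. Let $\beta_I$ be the word on $|I|+1$ strands formed by the letters in $I$, and let $L_I$ be its closure. The next lemma is a module version of the connected sum formula \cite[Lemma 7.8]{Ras15}; compare \cite[\S2.4]{Li25}.

\begin{lemma}\label{kunneth}
There is an isomorphism $\cH^\bullet_\bullet(\beta)\cong\bigotimes_I\cH^\bullet_\bullet(\beta_I)$ of modules over $R_L=\bigotimes_IR_{L_I}$, where $I$ runs over the blocks and the tensor products are over $\kb$. The same holds for $\cN^\bullet_\bullet$. Every subexpression of $\beta$ has such a decomposition along the same intervals, compatibly with insertion maps.
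\end{lemma}
\begin{proof}
Suppose $\sigma_{i-1}$ and $\sigma_i$ do not interlace. After a rotation, every $\sigma_{i-1}$ precedes every $\sigma_i$. Far commutations then give a word $\beta'\beta''$, where $\beta'$ uses the generators below $\sigma_i$ and $\beta''$ uses the rest. Write $V=V'\oplus V''$ and $R=R'\otimes R''$ accordingly.

A summand of the Rouquier complex has the form
\[ M=(M'\otimes_{R'}R)\otimes_R(R\otimes_{R''}M'')=M'\otimes_\kb M'', \]
with $M'$ a bimodule over $R'$ and $M''$ a bimodule over $R''$. For $f\in V$, let $D(f)$ be the left action minus the right action on $M$. Define $D'$ and $D''$ likewise on $M'$ and $M''$. Comparing both actions with that of the middle copy of $R$ gives
\[ D(f)=D'(f')+D''(f''), \]
where $f',f''$ are the orthogonal projections of $f$ to $V',V''$. The map $f\mapsto(f',f'')$ is an isomorphism. Hence the Koszul complex computing $\hh(M)$ is the tensor product of those for $M'$ and $M''$.

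This identification is linear over the middle copy of $R$ and natural in $M'$ and $M''$. Rotations and far commutations also respect insertion maps. Apply the K\"unneth formula and repeat. The signs of the crossings played no role, and the shifts defining $\cH$ and $\cN$ are additive.
\end{proof}

Call $\beta$ \emph{connected} if every generator occurs in it, that is, if $L$ is nonsplit. Then $L$ is a connected sum of the $L_I$, and both $m$ and $g$ are additive over blocks. A block is \emph{trivial} if $\beta_I=\sigma_1$ and \emph{Hopf} if $\beta_I=\sigma_1^2$. These are the blocks with $m=0$ and $m=1$ respectively. Let $p(\beta)$ be the number of nontrivial blocks.

By Cromwell's theorem that positive braids are visually prime \cite{Cro93}, the closure of a nontrivial block is a prime link (see \cite[\S2.1]{Che26} for the formulation by interlacing). So $p(\beta)$ is the number of prime factors of $L$, and it is unchanged by equivalence. We call $\beta$ \emph{prime} if it is connected and $p(\beta)=1$. A prime word may have trivial blocks.

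\begin{definition}
A \emph{skein triple} consists of words
\[ \beta_+=\gamma ss\gamma',\qquad\beta_0=\gamma s\gamma',\qquad\beta_-=\gamma\gamma' \]
such that $\beta_0$ is prime and $s$ occurs in $\beta_-$. Their closures are $L_+,L_0,L_-$. We put $\xi=x_a-x_b\in V$, where $a,b$ label the two strands through the displayed crossing of $\beta_0$.
\end{definition}

In a skein triple $\beta_-$ is connected. The word $\beta_+$ has the same blocks as $\beta_0$, so it is prime. The next lemma is a form of \cite[Lemma 2]{vB85}.

\begin{lemma}\label{square}
Every prime word with $m\ge2$ is equivalent to the word $\beta_+$ of a skein triple.
\end{lemma}
\begin{proof}
Suppose no equivalent word has two equal adjacent letters. By Tits' solution of the word problem, all equivalent words are then reduced in $S_n$. By \cite{GP93}, any $w\in S_n$ can be brought to an element of minimal length in its conjugacy class by steps $w\mapsto sws$ that do not increase length. If such a step changes $w$, then $w$ has a reduced word beginning or ending with $s$, so the step is realized by an equivalence. Thus our word has minimal length in its class. This length is at most $n-1$, which contradicts $m\ge2$.

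So we may assume that the word is $\gamma ss\gamma'$. If $s$ did not occur in $\gamma\gamma'$, the nontrivial block would be Hopf and $m$ would be $1$. Hence $s$ does occur, and $\gamma s\gamma'$ is prime.
\end{proof}

In particular, a prime word with $m=2$ is equivalent to one whose nontrivial block is $\sigma_1^3$.

The \emph{linking graph} of $L$ has the components as vertices, with $\lk(K,K')$ edges between $K$ and $K'$. It is connected when $\beta$ is connected. Its bridges correspond to the cuts of size one.

\begin{lemma}\label{cuts}
\begin{enumerate}[(1)]
\item A prime word with $m\ge2$ has $g\ge1$ and $\cC_1(L)=\emptyset$. Hence, for a connected word, $\cC_1(L)$ is in bijection with the Hopf blocks, and $g=0$ exactly when every nontrivial block is Hopf.
\item In a skein triple, $g(L_+)=g(L_-)+1$ and
\[ \cC_2(L_+)=\cS\sqcup\cC_1(L_-),\qquad\text{where }\ \cS=\{\ell\in\cC_2(L_0):\xi(u_\ell)=0\}. \]
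\item If $\beta$ is prime with $g=1$ and $c\ge2$, its linking graph is a cycle of length $c$. Consequently $\nu=\binom c2$, the vectors $u_\ell$ for $\ell\in\cC_2(L)$ span $\fh_L$, and $\dim Z_L=\binom{c-1}2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The words $\beta_+$ and $\beta_-$ have the same permutation, which gives the genus formula. Consider a partition $\ell$ of the strands into two nonempty sets. If $\xi(u_\ell)=0$, then $\ell$ is a cut of all three links or of none, and the three sizes agree. If $\xi(u_\ell)\ne0$, then $\ell$ is a cut of $L_+$ exactly when it is a cut of $L_-$, and its size in $L_+$ is larger by one.

For (1), take $\beta=\beta_+$ and induct on $m$. A cut with $\xi(u_\ell)\ne0$ has size at least $2$, since $\beta_-$ is connected. A cut with $\xi(u_\ell)=0$ is a cut of $L_0$. If $L_0$ is the Hopf link there is no such cut, and otherwise its size is at least $2$ by induction. For a connected sum, the linking graphs of the factors are joined at vertices, and the bridges are those of the factors. This proves (1).

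It follows that every $\ell\in\cC_1(L_-)$ has $\xi(u_\ell)\ne0$, which gives (2).

In (3), $L_-$ has genus zero, so its linking graph is a tree. The graph of $L_+$ has at most one more edge and has no bridge, so it is a cycle. The cuts of size two correspond to pairs of edges, and they include all cuts that isolate one component.
\end{proof}

\subsection{Skein Sequences}

\begin{lemma}\label{skein}
For a skein triple and each $k$, there are graded $R$-modules $\cD^k_j$ and long exact sequences
\begin{gather}
\cdots\to\cH^k_j(\beta_-)\xrightarrow{\iota}\cH^k_j(\beta_0)\xrightarrow{\rho}\cD^k_j\to\cH^k_{j-1}(\beta_-)\xrightarrow{\iota}\cH^k_{j-1}(\beta_0)\to\cdots,\label{les1}\\
\cdots\to q\cD^k_j\xrightarrow{\kappa}\cH^k_j(\beta_0)\xrightarrow{\iota}\cH^k_j(\beta_+)\to q\cD^k_{j-1}\xrightarrow{\kappa}\cH^k_{j-1}(\beta_0)\to\cdots.\label{les2}
\end{gather}
The composite $\kappa\rho$ is multiplication by $\pm2\xi$.
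\end{lemma}
\begin{proof}
Let $\B_s[1]=G_s/R$, and let $\cD^k_j$ be the $j$-th homology of $\hh^k(G_\gamma\otimes\B_s[1]\otimes G_{\gamma'})$. The inclusion $R\subset G_s$ is termwise split, which gives \eqref{les1}.

Next we recall the usual simplification of $G_s\otimes G_s$. Write $a_0,a_1,a_2$ for $\alpha_s$ in the three slots of $\B_{ss}=R\otimes_{R^s}R\otimes_{R^s}R$. The map $\mu_1:\B_{ss}\to\B_s$ is a split surjection. Its kernel is a copy of $q\B_s$, generated by $a_0-a_1$. Adjoining this kernel to $G_s\otimes R$ gives a termwise split subcomplex
\[ q\B_s\xrightarrow{\ \pm(\alpha_s\otimes1-1\otimes\alpha_s)\ }\B_s\xrightarrow{\ \mu\ }R \]
of $G_s\otimes G_s$ with contractible quotient. This subcomplex is the cone of a chain map $q\B_s[1]\to G_s$, which gives \eqref{les2}.

The composite $qG_s\to q\B_s[1]\to G_s$ is, up to sign, left multiplication by $\alpha_s$ minus right multiplication by $\alpha_s$. Up to sign it is therefore homotopic to right multiplication by $2\alpha_s$. Sliding through $\gamma'$ turns this into $\pm2\xi$.
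\end{proof}

As with $\cH$, we write $\cD_j=\cD^0_j$.

\subsection{The Clifford Functional}

Let $\mathrm{Cl}$ be the Clifford algebra of $V$, with relations $ff'+f'f=(f,f')$. In it $\alpha_s^2=1$ and $s(f)=-\alpha_sf\alpha_s$ for $f\in V$. Fix a linear map $\tau:\mathrm{Cl}\to\kb$ with $\tau(1)=1$. For $\un w=s_1\cdots s_j$, define $\int:\B_{\un w}\to\kb$ by
\[ \int f_0\otimes\dots\otimes f_j=\text{constant term of }\ \partial_{s_j}\bigl(\cdots\partial_{s_2}(\partial_{s_1}(f_0)f_1)\cdots f_{j-1}\bigr)f_j. \]
Recall that $\hh^0(\B_{\un w})$ is the set of $y\in\B_{\un w}$ with $fy=yf$ for all $f\in R$. For such $y$ put
\[ \pi(y)=\Bigl(\int y\Bigr)\,\tau(\alpha_{s_1}\cdots\alpha_{s_j}). \]
This defines a map of graded $R$-modules $\pi:C^0_j(\beta)\to q^j\kb$. The construction was suggested by the powers of the canonical two-form on braid and cluster varieties \cite{Mel19,LS22}, but we use no results about that form.

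\begin{lemma}\label{clifford}
\begin{enumerate}[(1)]
\item $\pi$ descends to a map $\pi:\cH_j(\beta)\to q^j\kb$, and $\pi\iota=\pi$ for every insertion map.
\item If some generator occurs at least four times in $\beta$, then $\pi\ne0$ on $\cH_4(\beta)$.
\item If $\beta$ is connected and $I$ is a nontrivial block, then $\pi\ne0$ on the summand $\cH_2(\beta_I)\otimes\bigotimes_{J\ne I}\cH_0(\beta_J)$ of $\cH_2(\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\lambda_i=s_1\cdots s_{i-1}(\alpha_{s_i})\in V$. For $f\in V$ we have $\partial_s(ff_0)=(f,\alpha_s)f_0+s(f)\partial_s(f_0)$. Applying this $j$ times gives the Chevalley formula
\[ \int fy=\sum_{i=1}^j(f,\lambda_i)\int\mu_i(y)\qquad(y\in\B_{\un w}). \]
The one remaining term is a multiple of $s_j\cdots s_1(f)$ and has no constant term.

If $y\in\hh^0(\B_{\un w})$, then $\int fy=\int yf=0$ for all $f\in V$. Hence $\sum_i\bigl(\int\mu_iy\bigr)\lambda_i=0$. In $\mathrm{Cl}$ we have
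\[ \lambda_i=(-1)^{i-1}\alpha_{s_1}\cdots\alpha_{s_{i-1}}\alpha_{s_i}\alpha_{s_{i-1}}\cdots\alpha_{s_1}. \]
Multiplying our relation on the right by $\alpha_{s_1}\cdots\alpha_{s_j}$ therefore gives
\[ \sum_i(-1)^{i-1}\Bigl(\int\mu_iy\Bigr)\alpha_{s_1}\cdots\widehat{\alpha_{s_i}}\cdots\alpha_{s_j}=0. \]
Applying $\tau$ shows that $\pi$ kills the boundary of $y$. The formula for $\pi$ depends only on $\un w$, so $\pi\iota=\pi$.

(2) In the notation of Lemma~\ref{skein}, let $y=(a_0-a_1)(a_0+a_2)\in\B_{ss}$. Since $a_0^2=a_1^2=a_2^2$, this element lies in $\hh^0(\B_{ss})$ and is killed by $\mu_1$ and $\mu_2$. Also $\int y=-4$. So $y$ and $y\otimes y$ are cycles for the $n$-strand words $s^2$ and $s^4$, with $\pi(y)=-4$ and $\pi(y\otimes y)=16$. Now insert $s^4$ into $\beta$.

(3) Some generator $s$ of $I$ occurs twice. By Lemma~\ref{kunneth}, the insertion of $y$ lies in the stated summand.
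\end{proof}

\section{$T$-degrees $|\beta|$ through $|\beta|-3$}\label{lowsect}

\begin{prop}\label{low}
Let $\beta$ be connected. Then $\cH_0(\beta)=\kb$, $\cH_1(\beta)=\cH_3(\beta)=0$, and
\[ \cH_2(\beta)\cong q^2\kb^{\,p(\beta)-|\cC_1(L)|}\oplus\bigoplus_{\ell\in\cC_1(L)}q^2R_\ell. \]
There is one cyclic summand for each nontrivial block, and $\pi$ is nonzero on each of them.
\end{prop}
\begin{proof}
The image of $\hh^0(\B_s)\to R$ is the ideal $(\alpha_s)$. So $\cH_0=\kb$, and insertion maps between connected words are isomorphisms on $\cH_0$. The assertion about $\pi$ is Lemma~\ref{clifford}(3).

For the rest we induct on $m$. By Lemma~\ref{kunneth} and Lemma~\ref{cuts}(1), it suffices to treat prime words; a Hopf block contributes $q^2R_\ell$ for the corresponding cut $\ell$. The cases $m\le2$ are in Section~\ref{twostrand}. So let $\beta=\beta_+$ with $m\ge3$.

By induction, $\pi:\cH_2(\beta_0)\to q^2\kb$ is an isomorphism. It identifies $\iota:\cH_2(\beta_-)\to\cH_2(\beta_0)$ with the map $\pi$ on $\cH_2(\beta_-)$. This map is onto, because $\beta_-$ has a nontrivial block. Now \eqref{les1} gives $\cD_j=0$ for $j\le2$. By \eqref{les2}, the map $\cH_j(\beta_0)\to\cH_j(\beta_+)$ is bijective for $j\le2$ and onto for $j=3$.
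\end{proof}

\begin{prop}\label{bounds}
Let $\beta$ be connected.
\begin{enumerate}[(1)]
\item $\cH^k_j(\beta)=0$ for $j<2k$. If $\beta$ is prime and $k\ge2$, this also holds for $j=2k$.
\item $\cH^k_j(\beta)$ has Krull dimension at most $j/2$. If $\beta$ is prime with $m\ge2$, its Krull dimension is at most $\max(0,j/2-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion of each part is preserved by tensor products. All the assertions hold for $\sigma_1$, $\sigma_1^2$ and $\sigma_1^3$. By induction on $m$ we may again take $\beta=\beta_+$ with $m\ge3$. By Lemma~\ref{skein}, $\cH^k_j(\beta_+)$ has a filtration whose three quotients are subquotients of
\[ \cH^k_j(\beta_0),\qquad q\cH^k_{j-1}(\beta_0),\qquad q\cH^k_{j-2}(\beta_-). \]
Apply the bounds for prime words to $\beta_0$, and those for connected words to $\beta_-$.
\end{proof}

\section{$T$-degree $|\beta|-4$ for genus one}\label{genusone}

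We begin with two lemmas that hold in every genus. For a set $\cC$ of cuts, call a graded module \emph{standard on $\cC$} if it is isomorphic to $q^3\kb^a\oplus\bigoplus_{\ell\in\cC}q^3R_\ell$ for some $a\ge0$. We write $1_\ell$ for the generator of $q^3R_\ell$, so that $t_\ell=t_\ell\cdot1_\ell$ has weight $4$ there. Note that distinct cuts span distinct lines $\kb u_\ell$.

\begin{lemma}\label{ses}
For a skein triple with $m(\beta_+)\ge3$ there is an exact sequence
\begin{equation}\label{main}
0\to\cH_4(\beta_0)/\xi\cH_4(\beta_0)\xrightarrow{\ \iota\ }\cH_4(\beta_+)\to\cK\to0,
\end{equation}
where $\cK$ is as follows.
\begin{enumerate}[(1)]
\item If $g(L_+)\ge2$, then $\cK$ is standard on $\cC_1(L_-)$.
\item If $g(L_+)=1$, then $\cK\cong q^3\cM[\Sigma]$, where $\Sigma\subset\kb^{\cC_1(L_-)}$ is the hyperplane of vectors with sum zero. Here $|\cC_1(L_-)|=m(\beta_+)-2$.
\end{enumerate}
The weight $3$ part of $\cK$ has dimension $p(\beta_-)-1$. It generates $\cK$ if $m(\beta_+)\ge4$.
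\end{lemma}
\begin{proof}
Since $\cH_3(\beta_-)=0$, the map $\rho:\cH_4(\beta_0)\to\cD_4$ is onto. So the image of $\kappa$ in $\cH_4(\beta_0)$ is $\xi\cH_4(\beta_0)$. Since $\cH_3(\beta_0)=0$, the two long exact sequences give \eqref{main} with
\[ \cK=q\cD_3\cong q\ker\bigl(\pi:\cH_2(\beta_-)\to q^2\kb\bigr). \]
Now apply Proposition~\ref{low} and Lemma~\ref{cuts}. In case (1), $\cH_2(\beta_-)$ has a summand $q^2\kb$ on which $\pi$ is an isomorphism. The kernel is then isomorphic to the sum of the other summands. In case (2), every nontrivial block of $\beta_-$ is Hopf, and we scale each generator so that $\pi$ sends it to $1$.

Generation needs proof only in case (2). Given $\ell$, choose $\ell'\ne\ell$ in $\cC_1(L_-)$, and $f\in V$ with $f(u_\ell)=1$ and $f(u_{\ell'})=0$. Then $t_\ell=f\cdot(1_\ell-1_{\ell'})$.
\end{proof}

\begin{lemma}\label{nonzero}
If $\beta$ is prime and $m\ge3$, then $\pi\ne0$ on $\cH_4(\beta)$.
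\end{lemma}
\begin{proof}
Consider a skein triple with $m(\beta_0)\ge3$. By Lemma~\ref{ses}, $\cH_4(\beta_+)$ is generated by the image of $\iota$ together with elements of weight $3$. The $R$-linear map $\pi$ kills the latter. So if $\pi$ vanishes on $\cH_4(\beta_0)$, it vanishes on $\cH_4(\beta_+)$.

Starting from $\beta$, double a letter of the nontrivial block, and then double it again. Some generator now occurs at least four times, so $\pi\ne0$ for the new word by Lemma~\ref{clifford}(2). Hence $\pi\ne0$ for $\beta$.
\end{proof}

\begin{prop}\label{gone}
Let $\beta$ be prime of genus one. There is an isomorphism $\cH_4(\beta)\cong q^3\cM[Z_L]$ under which $\pi(t_\ell)=1$ for all $\ell\in\cC_2(L)$.
\end{prop}
\begin{proof}
We have $m=c+1$, and we induct on $c$. For $c=1$ the link is the trefoil and both sides vanish. Let $c\ge2$.

(1) \emph{We have $\cH_4(\beta)\cong q^3\cM[Z]$ for some $Z\subseteq\kb^{\cC_2(L)}$ of dimension $\binom{c-1}2$.}

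This claim is invariant under equivalence, so take $\beta=\beta_+$. The link $L_0$ has $c\pm1$ components, $m(\beta_0)=c$ and $g(L_0)\ge1$. So it has genus one and $c-1$ components. The displayed crossing is thus a self-crossing of $L_0$, and $\xi$ acts by zero on $\cH_4(\beta_0)$. By induction, \eqref{main} reads
\[ 0\to q^3\cM[Z_{L_0}]\to\cH_4(\beta)\to q^3\cM[\Sigma]\to0, \]
and $\cC_2(L)=\cC_2(L_0)\sqcup\cC_1(L_-)$.

Choose $f\in V$ that vanishes on none of the $u_\ell$. It acts injectively on both ends, hence on $\cH_4(\beta)$. After inverting $f$, the two ends have disjoint supports, so the sequence splits canonically. We obtain a graded embedding
\[ \cH_4(\beta)\subseteq\bigoplus_{\ell\in\cC_2(L)}q^3\kb[t_\ell^{\pm1}]. \]
Count dimensions using the exact sequence. The submodule is zero in weights below $3$ and is everything in weights above $3$. In weight $3$ it has dimension $\binom{c-2}2+(c-2)=\binom{c-1}2$. This proves the claim. We return to the original word $\beta$ and fix such an isomorphism.

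(2) \emph{We have $\pi(t_\ell)\ne0$ for every $\ell\in\cC_2(L)$.}

For $c=2$ there is only one cut, and Lemma~\ref{nonzero} applies. For $c\ge3$, choose an edge of the linking cycle that is not severed by $\ell$. Delete one crossing between the two components joined by this edge, and call the resulting word $\beta'$.

The word $\beta'$ is connected, because a generator that occurs only once gives a self-crossing. Its closure has $c-1$ components and genus one. Its linking graph is a cycle of length $c-1\ge2$, so it has no Hopf block. By additivity of the genus, $\beta'$ is prime. Also $\ell$ is a cut of size two for $\beta'$.

By induction there is an element $t'_\ell\in\cH_4(\beta')$ of weight $4$, killed by the annihilator of $R_\ell$, with $\pi(t'_\ell)=1$. In $q^3\cM[Z]$, the only elements of weight $4$ killed by this ideal are the multiples of $t_\ell$. So $\iota(t'_\ell)$ is a multiple of $t_\ell$, and $\pi\iota(t'_\ell)=1$ proves the claim.

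(3) \emph{Identification of $Z$.}

Rescale each summand $R_\ell$ so that $\pi(t_\ell)=1$, and replace $Z$ by its image. For $b\in Z$ and $f\in V$, linearity of $\pi$ gives
\[ 0=\pi(fb)=\sum_\ell b_\ell f(u_\ell). \]
Thus $Z\subseteq Z_L$. The dimensions agree by Lemma~\ref{cuts}(3).
\end{proof}

\begin{example}
For $T(2,4)$ we have $Z_L=0$, and we recover $\cH_4=q^4R$. For $T(3,3)$ there are three cuts of size two, with one relation among their vectors. So $\cH_4$ has Hilbert series $q^3+3q^4/(1-q)$.
\end{example}

\section{$T$-degree $|\beta|-4$ for general genus}\label{general}

\subsection{Hochschild Degree Zero}

\begin{lemma}\label{split}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of graded modules. Suppose $X'$ and $X''$ are standard on disjoint sets $\cC'$ and $\cC''$. Then the sequence splits.
\end{lemma}
\begin{proof}
Each cyclic summand of $X''$ has the form $q^3R/(E)$, where $E\subseteq V$ is either $V$ or the hyperplane vanishing on $u_{\ell''}$ for some $\ell''\in\cC''$. In both cases, for every $\ell\in\cC'$ some element of $E$ is nonzero on $u_\ell$.

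Lift the generator of this summand to $y\in X$ of weight $3$. For $f\in E$, the element $fy$ lies in the weight $4$ part of $X'$. So $fy=\sum_{\ell\in\cC'}\phi_\ell(f)t_\ell$ for linear functionals $\phi_\ell$ on $E$. The identity $f'fy=ff'y$ gives
\[ \phi_\ell(f)f'(u_\ell)=\phi_\ell(f')f(u_\ell)\qquad(f,f'\in E). \]
Hence $\phi_\ell(f)=b_\ell f(u_\ell)$ for some scalars $b_\ell$. The lift $y-\sum_\ell b_\ell1_\ell$ is killed by $E$.
\end{proof}

\begin{prop}\label{gtwo}
Let $\beta$ be prime with $g\ge2$. Then $\cH_4(\beta)\cong q^4\kb\oplus X$, with $X$ standard on $\cC_2(L)$.
\end{prop}
\begin{proof}
Take $\beta=\beta_+$ and induct on $m$, noting that $m\ge4$. Put $Y=\cH_4(\beta_0)/\xi\cH_4(\beta_0)$, and let $\cS$ be as in Lemma~\ref{cuts}(2). The map $\pi$ factors through $Y$. We claim that
\begin{center}
$Y$ has a submodule $U\cong q^4\kb$ such that $\pi|_U\ne0$ and $Y/U$ is standard on $\cS$.
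\end{center}

\emph{Case 1: $g(L_0)\ge2$.} By induction $\cH_4(\beta_0)=U\oplus X_0$, with $U\cong q^4\kb$ and $X_0$ standard on $\cC_2(L_0)$. Since $X_0$ is generated in weight $3$, $\pi$ kills it. So $\pi|_U\ne0$ by Lemma~\ref{nonzero}. The quotient $R_\ell/\xi R_\ell$ is $R_\ell$ for $\ell\in\cS$ and is $\kb$ otherwise. The claim follows.

\emph{Case 2: $g(L_0)=1$.} Now $L_0$ has one more component than $L_+$. So the displayed crossing lies between two different components of $L_0$, which are joined by an edge $e$ of the linking cycle. Write $\fh=\fh_{L_0}$ and $\cS'=\cC_2(L_0)\setminus\cS$. The cuts in $\cS'$ are those that sever $e$. We need two observations.
\begin{itemize}
\item The $u_\ell$ for $\ell\in\cS'$ form a basis of $\fh$. Indeed, up to sign they are the indicator vectors of the proper initial segments of the path left by removing $e$.
\item The $u_\ell$ for $\ell\in\cS$ span the hyperplane $\xi=0$ in $\fh$. Indeed, up to sign they include the indicator vector of each component that is not an endpoint of $e$.
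\end{itemize}
Regard $\fh$ as a module in weight $0$ on which $V$ acts by zero. Proposition~\ref{gone} gives an exact sequence
\[ 0\to\cH_4(\beta_0)\to\bigoplus_{\ell\in\cC_2(L_0)}q^3R_\ell\xrightarrow{\ 1_\ell\mapsto u_\ell\ }q^3\fh\to0. \]
Apply the snake lemma to multiplication by $\xi$. This yields
\[ \bigoplus_{\ell\in\cS}q^4R_\ell\to q^4\fh\to Y\to\bigoplus_{\ell\in\cS}q^3R_\ell\oplus q^3\kb^{\cS'}\to q^3\fh\to0. \]
By the second observation, the image $U$ of $q^4\fh$ is a copy of $q^4\kb$. For $\ell\in\cS'$ the connecting map sends $u_\ell$ to the class of $\xi\cdot1_\ell=\pm t_\ell$, so $\pi|_U\ne0$. By the first observation, $q^3\kb^{\cS'}\to q^3\fh$ is an isomorphism. Hence $Y/U\cong\bigoplus_{\ell\in\cS}q^3R_\ell$, and the claim holds.

In both cases, view $U$ as a submodule of $\cH_4(\beta_+)$ by \eqref{main}. Since $\pi\iota=\pi$, the map $\pi$ splits this inclusion. The quotient $\cH_4(\beta_+)/U$ is an extension of $\cK$ by $Y/U$. These are standard on $\cC_1(L_-)$ and on $\cS$, and those two sets partition $\cC_2(L_+)$. Lemma~\ref{split} finishes the proof.
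\end{proof}

\begin{prop}\label{rprop}
For $\beta$ prime with $m\ge2$, the weight $3$ part of $\cH_4(\beta)$ has dimension $r(L)$. In a skein triple with $m(\beta_+)\ge3$,
\begin{equation}\label{rec}
r(L_+)=r(L_0)+p(\beta_-)-1.
\end{equation}
\end{prop}
\begin{proof}
For a connected word, let $h_i(L)$ be the coefficient of $v^mz^{m-2i}$ in $P_L$. Ito \cite[Theorem 1(ii)(d)]{Ito22} proved that
\[ h_2(L)=\tfrac12(m-1)(m-2)+p(\beta)-1. \]
The skein relation gives $h_3(L_+)=h_3(L_0)+h_2(L_-)$. With $m=m(\beta_+)$ we have $h_2(L_-)=\binom{m-3}2+p(\beta_-)-1$. Since $\binom{m-2}3=\binom{m-3}3+\binom{m-3}2$, we obtain \eqref{rec}.

The module $\cH_4(\beta_0)$ vanishes in weights below $3$, so dividing by $\xi$ does not change its weight $3$ part. By Lemma~\ref{ses}, the dimension in weight $3$ therefore satisfies the same recursion \eqref{rec}. Both quantities vanish for the trefoil, so they agree by Lemma~\ref{square}.
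\end{proof}

\subsection{The Other Hochschild Degrees}

\begin{proof}[Proof of Theorem~\ref{posthm}]
Part (a) is Proposition~\ref{low}. Part (b) follows from Lemma~\ref{cuts}(1) and Propositions~\ref{gone}, \ref{gtwo} and~\ref{rprop}. The vanishing statements in (c) are in Proposition~\ref{bounds}(1).

It remains to compare $k=1$ with $k=0$. Let $Y^k\subseteq q^{2k}C^k(\beta)$ be the image of the map $\delta$ of Proposition~\ref{delta}. For $k\ge1$ there are exact sequences of complexes
\[ 0\to Y^k\to q^{2k}C^k(\beta)\to Y^{k-1}\to0, \]
and $Y^k=0$ for $k\ge n-1$. For $k\ge2$, the middle complex has no homology in degrees at most $4$. By descending induction the same holds for $Y^1$. Hence $q^2\cH^1_j\cong H_j(Y^0)$ for $j\le4$. Finally $C^0(\beta)/Y^0=\kb$ lies in degree $0$, so $H_j(Y^0)=\cH^0_j$ for $j\ge1$.
\end{proof}

Together with Lemma~\ref{kunneth} and Section~\ref{twostrand}, this gives $\cH^\bullet_j$ for $j\le4$ for every positive braid. In particular $\cH^\bullet_3$ is always zero. For connected $\beta$,
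\[ \cH^\bullet_4(\beta)\cong\bigoplus_I\cH^\bullet_4(\beta_I)\ \oplus\ \bigoplus_{I<J}\cH^\bullet_2(\beta_I)\otimes\cH^\bullet_2(\beta_J). \]

\begin{example}\label{exr}
By \eqref{rec}, every $T(2,m+1)$ with $m\ge2$ has $r=0$. For $n\ge3$, start from $(\sigma_1\cdots\sigma_{n-1})^2$, whose closure is $T(2,n)$. Suppose $\sigma_i$ has $d\in\{1,2\}$ neighboring generators. Doubling its first occurrence raises $r$ by $d-1$, and then doubling its other occurrence raises $r$ by $d$. Further doublings change nothing. So $(\sigma_1^3\cdots\sigma_{n-1}^3)^2$ has $r=3n-7$. For odd $n$ its closure is a prime knot.
\end{example}

\begin{example}\label{exodd}
Positive braids are known not to have homology of a single parity in general. Here we check that odd classes already occur at $j=5$. Let $s=\sigma_1$, $t=\sigma_2$ and $\gamma_a=s^3ts^3t^a$. By \eqref{rec}, $\gamma_0$ has $r=0$ and $\gamma_1$ has $r=1$.

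In the triple $(\gamma_2,\gamma_1,\gamma_0)$ it follows that $\cD_4\ne0$. Since $\gamma_1$ closes to a knot, $\xi$ acts by zero on its homology. Since $\rho$ is onto in degree $4$, the map $\kappa$ vanishes on $q\cD_4$. Thus $\cH_5(\gamma_2)\ne0$, and $\cH_4(\gamma_1)\to\cH_4(\gamma_2)$ is injective.

In the triple $(\gamma_3,\gamma_2,\gamma_1)$, this injectivity makes $\rho$ onto in degree $5$. So $\cH_5(\gamma_2)/\xi\cH_5(\gamma_2)$ embeds in $\cH_5(\gamma_3)$. By Nakayama's lemma, the prime knot $\widehat{\gamma_3}$ has $\cH_5\ne0$.
\end{example}

\subsection{Negative Braids}

As in \cite[\S3.1]{Li25}, we pass to the mirror image by duality. The Hochschild cohomology of a Soergel bimodule is a free $R$-module \cite{Ras15,WW08}. By \cite[Corollary 1.12]{GHMN19}, in the reduced form recorded in \cite{Li25},
\[ \hh^{n-1-k}(F_{\beta^\vee})\cong\Hom_R\bigl(\hh^k(F_\beta),R\bigr)(2n-2) \]
as complexes. In our notation this says that $\cN^k_i(\beta)=q^{n-1}H^{n-1+i}\Hom_R(C^k(\beta),R)$.

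\begin{proof}[Proof of Theorem~\ref{negthm}]
Use the spectral sequence
\[ E_2^{a,j}=q^{n-1}\Ext^a_R(\cH^k_j,R)\ \Longrightarrow\ \cN^k_{a+j-n+1}. \]
For a module of Krull dimension $d$, the group $\Ext^a_R(-,R)$ vanishes unless $n-1-d\le a\le n-1$. By Proposition~\ref{bounds}(2), a nonzero term with $j\ge5$ has $a+j\ge n+j/2>n+2$. By Theorem~\ref{posthm}, the only possibly nonzero terms with $a+j\le n+2$ are then
\[ (a,j)=(n-1,0),\quad(n-1,2),\quad(n-2,4). \]
Differentials raise $a$ by at least two, so none leaves these terms. A differential entering one of them would have to start on the same list. Hence these terms equal $\cN^k_0$, $\cN^k_2$ and $\cN^k_3$, and the other $\cN^k_i$ with $i\le3$ vanish.

By graded local duality, $q^{n-1}\Ext_R^{n-1-d}(M,R)$ is the graded dual of the local cohomology $H^d_{\mathfrak m}(M)$, where $\mathfrak m=(V)$. This gives $\cN^k_0$ and $\cN^k_2$ at once. Summands of finite length do not contribute to $H^1_{\mathfrak m}$, and
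\[ H^1_{\mathfrak m}(\cM[Z])=\Bigl(\bigoplus_\ell\kb[t_\ell^{\pm1}]\Bigr)\Big/\cM[Z]. \]
Pair $\bigoplus_\ell\kb[t_\ell^{\pm1}]$ with itself by multiplying componentwise and adding the constant terms. The annihilator of $\cM[Z]$ is $\cM[Z^\perp]$, so this is the graded dual of $H^1_{\mathfrak m}(\cM[Z])$.

Thus $\cN^0_3\cong q^{-3}\cM[Z^\perp]$, where $Z=Z_L$ for $g=1$ and $Z=\kb^{\cC_2(L)}$ for $g\ge2$. In the second case $\cM[0]\cong\bigoplus_\ell qR_\ell$. The statements for $k\ge1$ follow from Theorem~\ref{posthm}(c).
\end{proof}

Every block of a connected word has $\cN^\bullet_i=0$ for $i<0$ and $\cN^\bullet_0=\kb$. Lemma~\ref{kunneth} therefore determines $\cN^\bullet_i(\beta)$ for $i\le3$ and every connected $\beta$. These are the $T$-degrees from $-|\beta|$ to $-|\beta|+n+2$ of $\beta^\vee$, and the first nonzero one is $-|\beta|+n-1$. This completes the proof of the Main Theorem.

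\appendix
\section{An Exact Sequence Relating the Hochschild Degrees}\label{app}

The map $\delta$ below is Rasmussen's differential for $N=1$ \cite{Ras15}. We include a direct proof of the property that we use.

\begin{prop}\label{delta}
For every positive word $\beta$ there is an exact sequence of complexes of graded $R$-modules
\[ 0\to q^{2(n-1)}C^{n-1}(\beta)\xrightarrow{\delta}\cdots\xrightarrow{\delta}q^2C^1(\beta)\xrightarrow{\delta}C^0(\beta)\to\kb\to0, \]
with $\kb$ in homological degree $0$.
\end{prop}
\begin{proof}
Let $y_1,\dots,y_{n-1}$ be an orthogonal basis of $V$, and put $b_i=(y_i,y_i)^{-1}$. The polynomial $\omega=\sum b_iy_i^2$ is $S_n$-invariant. Superscripts $l$ and $r$ will denote left and right actions. On $M=\B_{\un w}$ we have $\omega^l=\omega^r$.

Up to a weight shift independent of $k$, $\hh^k(M)$ is the homology in exterior degree $n-1-k$ of the Koszul complex
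\[ M\otimes\Lambda[\theta_1,\dots,\theta_{n-1}],\qquad D\theta_i=y_i^l-y_i^r, \]
where $\theta_i$ has weight $1$. The element $\zeta=\sum b_i(y_i^l+y_i^r)\theta_i$ has weight $2$ and does not depend on the basis. It satisfies $\zeta^2=0$ and $D\zeta=\omega^l-\omega^r=0$. Multiplication by $\zeta$ defines an $R$-linear map $\delta:q^2\hh^k(M)\to\hh^{k-1}(M)$, natural in $M$.

For $M=R$ the resulting complex is the Koszul resolution of $\kb$. It remains to show that $\delta$ is exact for $M=\B_s\otimes_RM'$, where $M'=\B_{\un w'}$.

Take $y_1=\alpha_s$, so that the other $y_i$ are $s$-invariant. From now on the superscripts refer to $M'$. Then $M=M'[x]/(x^2-(y_1^l)^2)$, where $x$ is the left action of $y_1$ on $M$. The Koszul complex of $M$ is thus a quasi-isomorphic quotient of
\[ M'[x]\otimes\Lambda[\eta,\theta_1,\dots,\theta_{n-1}], \]
where $D\eta=x^2-(y_1^l)^2$, $D\theta_1=x-y_1^r$, and $D\theta_i=y_i^l-y_i^r$ for $i\ge2$. The element
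\[ \tilde\zeta=-b_1\eta+b_1(x+y_1^r)\theta_1+\sum_{i\ge2}b_i(y_i^l+y_i^r)\theta_i \]
lifts $\zeta$, and $D\tilde\zeta=\omega^l-\omega^r=0$. Since $b_1\ne0$, we may use $\tilde\zeta$ as an exterior generator in place of $\eta$. The complex then becomes the tensor product of $\Lambda[\tilde\zeta]$, with zero differential, and another complex. Its homology is free over $\Lambda[\tilde\zeta]$, so $\delta$ is exact.
\end{proof}

\end{document}
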